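\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{step}{Step}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\wW}{\mathcal{W}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\lie}{\mathfrak{g}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
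\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Hilb}{Hilb}

\title[Stable pairs on local K3 surfaces via torsion classes]
{Stable pairs on local K3 surfaces\\ via torsion classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toda's formula, which expresses the Euler
characteristics of the moduli spaces of stable pairs on a local K3 surface,
in all curve classes, through Joyce's invariants of semistable sheaves.
The formula is deduced from a single Hall algebra identity attached to a
torsion class of coherent sheaves. No stability conditions on triangulated
categories and no Fourier--Mukai transforms are used.
\end{abstract}

\maketitle

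\section{Introduction}
Throughout, $S$ is a complex projective K3 surface, $\omega$ is an ample
divisor on $S$, and
\[
X=S\times\mathbb{C}
\]
is the associated local Calabi--Yau 3-fold, with projection
$\pr\colon X\to S$. We begin with the formula to be proved, and then turn to
its history and to the idea of the proof.

\subsection{Main result}
Two sets of numbers enter the formula.

\textbf{(i) Stable pair invariants.}
A stable pair \cite{PT} on $X$ is a compactly supported pure one dimensional
sheaf $F$ together with a section $\oO_X\to F$ whose cokernel is zero
dimensional. Those with $[F]=\beta\in\mathrm{NS}(S)$ and $\chi(F)=n$ have a
quasi-projective fine moduli space $P_n(X,\beta)$. We put
\[
\PT^{\chi}(X)=\sum_{\beta,n}\chi(P_n(X,\beta))\,y^{\beta}z^n,
\]
where the constant term $1$ comes from $F=0$.

\textbf{(ii) Sheaf counting invariants.}
Let $v=(r,\beta,n)\in\mathbb{Z}\oplus\mathrm{NS}(S)\oplus\mathbb{Z}$ satisfy
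$r\ge0$ and $\beta\cdot\omega>0$. Let $\mathrm{Fl}_l(v)$ be the stack of
filtrations
\[
0=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_l=E,
\qquad \ch(\pr_*E)=v,
\]
of compactly supported sheaves on $X$, whose subquotients are
$\omega$-Gieseker semistable with a common reduced Hilbert polynomial.
Joyce's invariant of the Mukai vector $(r,\beta,r+n)$ is
\begin{equation}\label{def:J}
J(r,\beta,r+n)=\lim_{q^{1/2}\to1}(q-1)\sum_{l\ge1}\frac{(-1)^{l-1}}{l}
P_q(\mathrm{Fl}_l(v)),
\end{equation}
where $P_q$ is the virtual Poincar\'e polynomial. This is the definition of
\cite[Subsection~4.8]{Toda} with the Hall products written out. The existence
of the limit is due to Joyce, and will be reproved on the way.

\begin{thm}[{Toda \cite[Theorem~1.1]{Toda}}]\label{thm:main}
We have
\begin{align*}
\PT^{\chi}(X)=&\prod_{r\ge0,\ \beta>0,\ n\ge0}
\exp\left((n+2r)J(r,\beta,r+n)y^{\beta}z^{n}\right)\\
&\cdot\prod_{r>0,\ \beta>0,\ n>0}
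\exp\left((n+2r)J(r,\beta,r+n)y^{\beta}z^{-n}\right).
\end{align*}
\end{thm}
Here $\beta>0$ stands for a non-zero effective class.

\subsection{Motivation and Background}
For irreducible $\beta$, the formula goes back to Kawai--Yoshioka \cite{KY}.
Toda established it in general with a view to the Katz--Klemm--Vafa
conjecture. His proof starts from the product expansion of \cite{TodaGen} on
$S\times\mathbb{P}^1$, and crosses the walls of two further families of weak
stability conditions by means of Joyce's formula \cite{Joy4}. The resulting
factors count Bridgeland semistable complexes. To bring them into the above
form he uses the space of stability conditions on $S$, a localization from
$S\times\mathbb{P}^1$ to $X$, and the invariance of $J$ under Hodge
isometries.

The same set-up underlies the extension to K3 fibrations in \cite{GST} and
the refined version in \cite{Ob}. Pandharipande--Thomas \cite{PTKKV} proved
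the Katz--Klemm--Vafa conjecture, and Maulik--Thomas \cite{MT} combined it with
Toda's work to evaluate both $\PT^{\chi}(X)$ and $J$ in closed form.
Thomas \cite{Th} found a shorter route to the corresponding reduced virtual
invariants through $K$-theoretic wall-crossing. These approaches rest on
virtual cycles, and the passage back to Euler characteristics requires the
comparison theorems of \cite{MT}.

The proof given here relies on none of these results. We quote only the
classical facts on sheaves listed in Subsection~\ref{subsec:classical}, the
existence of the moduli spaces, and the construction of the motivic Hall
algebra recalled in Subsection~\ref{subsec:Hall}.

Several of the ideas are borrowed. The use of $S\times\mathbb{P}^1$ with all
the line bundles $\oO(k)$, and of the torsion class $\tT$ below, comes from
\cite{Toda}; our Lemma~\ref{lem:pair} is a variant of
\cite[Lemma~7.5]{Toda} with a different proof. Torsion pairs replace stability
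conditions in the work of Bridgeland \cite{BrH}, Toda \cite{TodaHall} and
Beentjes--Calabrese--Rennemo \cite{BCR} on one dimensional sheaves, and our
$\uU$-pairs are modelled on the $(\mathtt{T},\mathtt{F})$-pairs of \cite{BCR}.
The symmetry $z\leftrightarrow z^{-1}$ is obtained from duality, as in
\cite{TodaGen}, \cite{BrH}. Lemma~\ref{lem:Gieseker} is an elementary form of
the large volume limit in \cite{BrK3}, \cite{TodaK3}. The facts on Hall
algebras in Section~\ref{sec:inv} originate with Joyce \cite{Joy2},
\cite{Joy3}, \cite{Joy4}. What we add is a family of torsion classes
$\uU_{\theta}$, containing two dimensional sheaves, which lets us pass from
stable pairs to the trivial pair in one step. The correction term then counts
sheaves from the outset.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
\begin{step}
To a suitable torsion class $\uU$ of compactly supported sheaves we attach a
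series $\PT_{\uU}$, which counts $\uU$-pairs, and numbers $j_{\uU}(v)$, which
count the sheaves in $\uU$. Filtering a rank one complex in two ways shows
that
\[
\exp\Bigl(\sum_{r,\beta,n}(n+2r)\,j_{\uU}(r,\beta,n)\,y^{\beta}z^n\Bigr)
\cdot\PT_{\uU}
\]
does not depend on $\uU$ (Theorem~\ref{thm:wcf}). When $\uU$ consists of the
zero dimensional sheaves, $\PT_{\uU}$ is $\PT^{\chi}(X)$.
\end{step}
\begin{step}
We cut out torsion classes $\uU_{\theta}$ by linear inequalities
$\theta\ge0$ on quotient sheaves. For these, $j_{\uU_\theta}(v)$ is Joyce's
invariant if $\theta(v)\ge0$ and is zero otherwise
(Proposition~\ref{prop:j=J}).
\end{step}
\begin{step}
For one choice of $\theta$ the only $\uU_{\theta}$-pairs are line bundles.
This gives the coefficients of $z^n$ in $\log\PT^{\chi}(X)$ for $n\ge0$. Two
other choices are exchanged by duality, and this gives the coefficients of
$z^{-n}$.
\end{step}

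\subsection{Plan of the paper}
Section~\ref{sec:tors} introduces the torsion classes and the pairs, and
Section~\ref{sec:inv} their counting invariants. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:wcf}. Four lemmas stated in Section~\ref{sec:tors}
are proved in Sections~\ref{sec:resU} and~\ref{sec:resP}, which are
independent of Sections~\ref{sec:inv} and~\ref{sec:wcf}.

\subsection{Notation and Convention}
We put $\Xb=S\times\mathbb{P}^1$, write $S_p$ for the fiber over
$p\in\mathbb{P}^1$, and write $\oO(k)$ for the pull-back of
$\oO_{\mathbb{P}^1}(k)$ to $\Xb$. The category $\Coh_c(X)$ of compactly
supported coherent sheaves on $X$ is regarded as a subcategory of
$\Coh(\Xb)$, and $\Coh_0\subset\Coh_c(X)$ consists of the zero dimensional
sheaves. A \emph{torsion class} is a full subcategory $\uU\subset\Coh_c(X)$
closed under quotients and extensions. A subsheaf which lies in $\uU$ is
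called a \emph{$\uU$-subsheaf}. Every $E\in\Coh_c(X)$ has a largest
$\uU$-subsheaf $A$, and it is the only $\uU$-subsheaf with
$\Hom(\uU,E/A)=0$.

We fix an integer $D\ge1$, and read all generating series modulo the terms
$y^{\beta}$ with $\beta\cdot\omega>D$. Since $D$ is arbitrary, it suffices to
prove Theorem~\ref{thm:main} in this sense.

\section{Torsion classes on local K3 surfaces}\label{sec:tors}

\subsection{Classical stability conditions}\label{subsec:classical}
For $E\in\Coh_c(X)$ we write
\[
\cl(E)=\ch(\pr_*E)=(r(E),\beta(E),n(E)),\qquad d(E)=\beta(E)\cdot\omega,
\]
and call $d(E)$ the \emph{degree}. By Riemann--Roch, $\chi(E)=n(E)+2r(E)$.
The slope of $E$ is $\mu(E)=d(E)/r(E)$, with $\mu(E)=\infty$ if $r(E)=0$.
Gieseker stability compares $(d/r,n/r)$ lexicographically for pure two
dimensional sheaves, and $n/d$ for pure one dimensional sheaves. We use the
following standard facts; see \cite{HL}.
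\begin{itemize}
\item Harder--Narasimhan filtrations exist, and their numerical type is
constructible in families.
\item The $\mu$-semistable pure two dimensional sheaves of a given class form
a bounded family, and so do the semistable sheaves of dimension $\le1$ of a
given class. Extensions, and kernels of maps, between members of bounded
families form bounded families.
\item The Harder--Narasimhan filtration of a pure two dimensional sheaf can be
refined so that the factors are pure and $\mu$-stable. Such a factor is
simple, hence a torsion free sheaf on some $S_p$. Its class satisfies
\begin{equation}\label{Mukai}
2r(r+n)-2\le\beta^2\le d^2,\quad\text{and therefore}\quad n\le d^2+1-r.
\end{equation}
The first inequality is Mukai's bound $\chi_S(E,E)\le2$ for a simple sheaf,
and the second follows from the Hodge index theorem.
\end{itemize}

Let $\tT$ and $\fF$ consist of the sheaves in $\Coh_c(X)$ all of whose
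Harder--Narasimhan slopes $\mu$ are $>0$ and $\le0$ respectively. Then $\tT$
is a torsion class, and the quotient of a sheaf by its largest
$\tT$-subsheaf lies in $\fF$. A sheaf in $\tT$ has $d\ge0$, with equality only
if it is zero dimensional. Moreover,
\begin{equation}\label{H2}
H^2(A)=0\quad\text{for }A\in\tT,
\end{equation}
by Serre duality on $S$, because a $\mu$-stable sheaf of positive slope has no
non-zero map to $\oO_S$. If $G$ is pure two dimensional and lies in $\tT$ or
in $\fF$, then the degrees of its stable factors are all positive or all
non-positive. Summing \eqref{Mukai} over these factors gives
\begin{equation}\label{Bog}
n(G)\le d(G)^2.
\end{equation}

\subsection{The categories $\uU_{\theta}$}
A \emph{weight} is a function
\[
\theta=n+ad-\lambda r,\qquad a\in\mathbb{R},\quad\lambda\in[0,\infty],
\]
such that $a\ge D$ or $\lambda=\infty$. We set $\infty\cdot0=0$, so that
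$\theta$ is an additive function on $\Coh_c(X)$ with values in
$[-\infty,\infty)$. By \eqref{Bog}, every weight satisfies
\begin{equation}\label{thetaF}
\theta(K)\le0\quad\text{for all }K\in\fF\text{ with }d(K)\ge-D.
\end{equation}

\begin{defi}
For a weight $\theta$, let $\uU_{\theta}$ consist of those $E\in\tT$ such that
$\theta(G)\ge0$ for every quotient sheaf $G$ of $E$ with $d(G)\le D$.
\end{defi}

This category contains $\Coh_0$ and is closed under quotients. It is also
closed under extensions. Indeed, a quotient $G$ of an extension is an
extension of quotients of the two ends, and these have degree at most $d(G)$
because both lie in $\tT$. So $\uU_{\theta}$ is a torsion class.

\begin{lem}\label{lem:key}
Let $E\in\tT$ have degree at most $D$.

(i) If $E\ne0$ and $\Hom(\uU_{\theta},E)=0$, then $\theta(E)<0$.

(ii) We have $E\in\uU_{\theta}$ if and only if $\theta(E/A)\ge0$ for every
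$\tT$-subsheaf $A\subset E$.
\end{lem}
\begin{proof}
(i) Suppose that $\theta(E)\ge0$. Among the non-zero $\tT$-subsheaves
$A\subset E$ with $\theta(A)\ge0$, choose one of least degree. As
$A\notin\uU_{\theta}$, it has a quotient $G=A/K$ with $d(G)\le D$ and
$\theta(G)<0$. Let $K'$ be the largest $\tT$-subsheaf of $K$. Then
$K/K'\in\fF$ has degree $d(A/K')-d(G)\ge-D$, so \eqref{thetaF} gives
\[
\theta(K')=\theta(A)-\theta(G)-\theta(K/K')>0.
\]
In particular $K'\ne0$. The sheaf $A/K'\in\tT$ is not zero dimensional, since
its quotient $G$ is not. Hence $d(K')<d(A)$, contrary to the choice of $A$.

(ii) The condition is necessary since $d(E/A)\le D$. For sufficiency, apply
(i) to the quotient of $E$ by its largest $\uU_{\theta}$-subsheaf.
\end{proof}

We call a torsion class $\uU\subset\tT$ \emph{admissible} if, for each $N$,
its objects with $d\le D$ and $n\le N$ form a bounded and constructible subset
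of the stack of sheaves. For example, $\Coh_0$ is admissible. The next two
lemmas are proved in Section~\ref{sec:resU}.

\begin{lem}\label{lem:adm}
The torsion class $\uU_{\theta}$ is admissible for every weight $\theta$.
\end{lem}

\begin{lem}\label{lem:Gieseker}
Let $v$ be a class with $r\ge0$ and $0<d\le D$. There is a weight $\theta$
with $\theta(v)=0$ such that a sheaf of class $v$ lies in $\uU_{\theta}$ if
and only if it is Gieseker semistable.
\end{lem}

Three weights will play a special role:
\[
\theta_0=n+Dd,\qquad\theta_1=n-\infty\cdot r,\qquad
\theta_2=n-d/D-\infty\cdot r.
\]
Let $\vV_{\ge0}$ and $\vV_{>0}$ be the torsion classes of sheaves of dimension
$\le1$ all of whose non-zero quotients have $n\ge0$ and $n>0$ respectively. In
degrees at most $D$ they coincide with $\uU_{\theta_1}$ and $\uU_{\theta_2}$,
so they are admissible. As for $\theta_0$, every compact subscheme
$Z\subset X$ of dimension $\le1$ and degree at most $D$ satisfies
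\begin{equation}\label{OZ}
\theta_0(\oO_Z)\ge0.
\end{equation}
Indeed, $\oO_Z$ is a quotient of $\oO_X/(f)$ for a non-zero polynomial $f$ on
$\mathbb{C}$. The sheaf $\oO_X/(f)$ lies in $\fF$ and has $d=n=0$, so
\eqref{OZ} is \eqref{thetaF} for the kernel.

\subsection{The heart $\aA$ and pairs}
Let $\aA\subset D^b\Coh(\Xb)$ consist of the complexes with $\hH^0$ torsion
free, $\hH^1$ torsion, and no other cohomology. It is a tilt of $\Coh(\Xb)$,
hence the heart of a bounded t-structure, and it contains $\tT[-1]$.

By a \emph{twisted ideal} we mean a sheaf isomorphic to $I_Z(k)$, where
$k\in\mathbb{Z}$ and $Z\subset X$ is a compact subscheme of dimension $\le1$.
A subsheaf of $\oO(m)$ with quotient in $\Coh_c(X)$ is a twisted ideal, since
its divisorial part is a sum of fibers.

\begin{defi}
A \emph{pair} is an object $I\in\aA$ such that $\hH^0(I)\cong I_Z(k)$ is a
twisted ideal and $\hH^1(I)\in\tT$. Its class is
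\begin{equation}\label{clI}
\cl(I)=\cl(\oO_Z)+\cl(\hH^1(I))-(k,0,0),
\end{equation}
so that $\ch(I)=1-\cl(I)\cdot[S_0]$. Given a torsion class $\uU\subset\tT$, a
pair $I$ is a \emph{$\uU$-pair} if
\[
\hH^1(I)\in\uU\quad\text{and}\quad\Hom(\uU[-1],I)=0.
\]
\end{defi}

For a pair, the symbols $r,\beta,n,d$ refer to $\cl(I)$. The name is explained
by the first of the following two lemmas, which are proved in
Section~\ref{sec:resP}.

\begin{lem}\label{lem:pair}
The pairs are exactly the objects isomorphic to a complex $I=(\oO(m)\to E)$ in
degrees $0$ and $1$, with $m\in\mathbb{Z}$ and $E\in\tT$. For such a complex,
\begin{equation}\label{HomAI}
\Hom(A[-1],I)=\Hom(A,E)\quad\text{for all }A\in\tT.
\end{equation}
\end{lem}

\begin{lem}\label{lem:dual}
The functor $\mathbb{D}=\mathbf{R}\hH om(-,\oO_{\Xb})$ exchanges the
$\vV_{\ge0}$-pairs of class $(0,\beta,n)$ with the $\vV_{>0}$-pairs of class
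$(0,\beta,-n)$.
\end{lem}

We can now describe the two ends of the wall-crossing.

\begin{lem}\label{lem:ends}
(i) The assignment $(F,s)\mapsto(\oO_{\Xb}\to F)$ is a bijection from the
isomorphism classes of stable pairs on $X$ to those of $\Coh_0$-pairs with
$r=0$. These complexes have only scalar endomorphisms.

(ii) The $\uU_{\theta_0}$-pairs of degree at most $D$ are the line bundles
$\oO(m)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:pair}, the $\uU$-pairs are the complexes
$I=(\oO(m)\xrightarrow{s}E)$ with $E\in\tT$, $\Cok(s)\in\uU$ and
$\Hom(\uU,E)=0$.

(i) Stable pairs satisfy these conditions for $\uU=\Coh_0$. Conversely, let
$I$ be a $\Coh_0$-pair. If $r(E)>0$, then $E$ has a $\mu$-stable quotient of
positive slope which is torsion free on a fiber. This quotient is generated by
one section outside a finite set, so it has $c_1=0$, which is absurd. Thus
$(E,s)$ is a stable pair, and $r(I)=0$ means $m=0$.

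By \eqref{H2} and Serre duality we have $\Ext^1(E,\oO_{\Xb})=0$, so
$\Hom(I,\oO_{\Xb})=\mathbb{C}$. Hence $(E,s)$ is recovered as the cone of a
non-zero map $I\to\oO_{\Xb}$. Since $\Hom(I,E[-1])=\Hom(\Cok(s),E)=0$, the
space $\Hom(I,I)$ embeds in $\Hom(I,\oO_{\Xb})=\mathbb{C}$.

(ii) The classes of $E$ and $I$ differ only in $r$, which $\theta_0$ does not
involve. So \eqref{OZ} and \eqref{clI} give
\[
\theta_0(E)=\theta_0(\oO_Z)+\theta_0(\Cok(s))\ge0,
\]
and Lemma~\ref{lem:key}~(i) forces $E=0$.
\end{proof}

\section{Counting invariants}\label{sec:inv}

\subsection{Hall algebra of $\aA$}\label{subsec:Hall}
The objects of $\aA$ form an open substack $\mM$ of Lieblich's algebraic stack
of complexes on $\Xb$ without negative self-extensions; see \cite{Lie} and
\cite[Appendix]{AB}. The motivic Hall algebra of $\aA$ is the Grothendieck
group $K(\mathrm{St}/\mM)\otimes\mathbb{Q}$ of finite type stacks over $\mM$
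with affine stabilizers. We recall its basic properties from \cite{Joy2},
\cite{BrI} and \cite[Section~2]{TodaHall}.
\begin{itemize}
\item Classes are additive under stratification and multiplicative in Zariski
locally trivial fibrations. A morphism over $\mM$ which is an equivalence on
$\mathbb{C}$-points gives an equality of classes. The scalars
$\LL=[\mathbb{A}^1]$ and $\LL^k-1$, $k\ge1$, are invertible.
\item The product $a*b$ is represented by the stack of short exact sequences
in $\aA$ with subobject in the family $a$ and quotient in the family $b$. It
is associative. The sequences with subobject $B$ and quotient $F$ form the
stack $[\Ext^1(F,B)/\Hom(F,B)]$, the action being trivial. This description
holds in families on which the Ext groups form vector bundles compatible with
base change.
\item The virtual Poincar\'e polynomial of the source stack defines a linear
map $P_q$ to $\mathbb{Q}(q^{1/2})$. It turns multiplication by $\LL$ into
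multiplication by $q$, and for a variety its value at $q^{1/2}=1$ is the Euler
characteristic.
\end{itemize}
A bounded constructible set $\yY$ of objects defines an element
$\delta_{\yY}$. We have $\delta_{\yY}=\delta_{\yY'}*\delta_{\yY''}$ whenever
$\yY$ is the set of objects having a subobject in $\yY'$ with quotient in
$\yY''$, and this subobject is always unique. In the Hall algebra we identify
a sheaf $E\in\tT$ with $E[-1]\in\aA$, which does not change the short exact
sequences.

Let $H_0$ be spanned by the families of sheaves in $\tT$, and $H_1$ by the
families of objects with Chern character $1-v\cdot[S_0]$ and $d(v)\ge0$. Both
are graded by the class $v=(r,\beta,n)$. We discard the components with $d>D$,
and we allow infinite sums in which, for each $N$, only finitely many classes
with $n\le N$ occur. In the case of $H_1$, classes differing only in $r$ are
counted as one for this purpose. Then $H_0$ is an algebra and $H_1$ is an
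$H_0$-bimodule. A non-zero sheaf in $\tT$ has $d>0$, or else $d=0$ and $n>0$.
Therefore power series in elements of $H_0$ without constant term have only
finitely many terms in each class. In particular $\exp$, $\log$ and the
Baker--Campbell--Hausdorff series are defined.

We call an element of $H_i$ \emph{regular} if each of its components is a
linear combination of varieties over $\mM$, with coefficients in
\[
\mathbb{Q}[\LL^{\pm1},\ (1+\LL+\dots+\LL^k)^{-1}:k\ge1].
\]
For a regular element $a=\sum_va_v$ we put
\[
e(a)=\sum_{v=(r,\beta,n)}P_q(a_v)|_{q^{1/2}=1}\ x^ry^{\beta}z^n .
\]
The following computation is that of \cite[Section~5]{BrI}, without Behrend
functions.

\begin{lem}\label{lem:bracket}
Let $a\in H_0$ and $b\in H_i$ be regular, where $i\in\{0,1\}$ and $a$ has class
$(r,\beta,n)$. Then $a*b$, $b*a$ and $\{a,b\}=(a*b-b*a)/(\LL-1)$ are regular,
and
\[
e(\{a,b\})=i\,(n+2r)\,e(a)\,e(b).
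\]
\end{lem}
\begin{proof}
We may assume that $a$ and $b$ are families of objects $B$ and $F$ of fixed
classes, over varieties $Y$ and $Y'$. Stratify $Y\times Y'$ by varieties $W$ on
which all Ext groups between $B$ and $F$, in either order, form trivial bundles
compatible with base change. Separating the split extension from the others,
we see that $W$ contributes
\[
\LL^{-\hom(F,B)}\Bigl([W\xrightarrow{B\oplus F}\mM]
+(\LL-1)\,[\mathbb{P}_W(\Ext^1(F,B))\to\mM]\Bigr)
\]
to $a*b$. Its contribution to $b*a$ is obtained by exchanging $B$ and $F$. The
regularity statements follow.

The displayed element has Poincar\'e polynomial
$q^{\ext^1(F,B)-\hom(F,B)}P_q(W)$. So $W$ contributes to $e(\{a,b\})$ the
number $\chi(W)$ multiplied by
\[
\ext^1(F,B)-\hom(F,B)-\ext^1(B,F)+\hom(B,F).
\]
The canonical bundle of $\Xb$ is trivial on $X$, which contains the support of
$B$. By Serre duality the last expression is therefore $-\chi(F,B)$. As
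$[S_0]^2=0$, Riemann--Roch gives $-\chi(F,B)=i\,\chi(B[1])=i\,(n+2r)$.
\end{proof}

Let $\lie_i\subset H_i$ consist of the elements $a$ such that $(\LL-1)a$ is
regular, and put $\Psi(a)=e((\LL-1)a)$. By Lemma~\ref{lem:bracket}, $\lie_0$ is
a Lie algebra under the commutator, the regular elements of $H_0$ form an ideal
in it, and $[\lie_0,\lie_1]\subset\lie_1$. With
$\partial=z\partial_z+2x\partial_x$ we have
\begin{equation}\label{Psi}
\Psi([a,b])=i\cdot\partial\Psi(a)\cdot\Psi(b),
\qquad a\in\lie_0,\ b\in\lie_i.
\end{equation}

\subsection{Invariants of torsion classes}
An admissible torsion class $\uU$ defines $\delta_{\uU}\in H_0$ with constant
term $1$. We put $\epsilon_{\uU}=\log\delta_{\uU}$. The next statement is a
form of Joyce's no-poles theorem \cite[Theorem~8.7]{Joy3}; see also
\cite{BR}. We prove it directly by adding a framing, a device familiar from
\cite{ER}, \cite{JS}.

\begin{prop}\label{prop:nopole}
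If $\uU$ is admissible, then $\epsilon_{\uU}\in\lie_0$.
\end{prop}
\begin{proof}
Fix a class $v$ of degree at most $D$. We compute only in the classes $w$ such
that both $w$ and $v-w$ are classes of sheaves in $\uU$. There are finitely
many of them, and the sheaves in $\uU$ of these classes form a bounded family
$\bB$. If $A$ is a $\uU$-subsheaf of $E\in\bB$, then $A$ and $E/A$ lie in $\bB$.

Choose $m$ so large that the members of $\bB$, and the kernels of all maps
$A\oplus A'\to E$ with $A,A',E\in\bB$, are globally generated and have no
higher cohomology after twisting by $m\omega$. Put
$\Gamma(E)=H^0(E(m\omega))$. Then $\Gamma$ commutes with taking the image of
any such map. The dimension $h(w)$ of $\Gamma(E)$, for $E\in\bB$ of class $w$,
is linear in $w$ and positive for $w\ne0$. Let $\sigma$ be the algebra
automorphism which multiplies the component of class $w$ by $\LL^{h(w)}$. Then
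$\sigma(\delta_{\uU})$ is the class of the stack of all $(E,\phi)$ with
$E\in\bB$ and $\phi\in\Gamma(E)^{\vee}$.

Call a $\uU$-subsheaf $A\subset E$ \emph{null} if $\phi$ vanishes on
$\Gamma(A)$, and call $(E,\phi)$ \emph{framed} if it has no non-zero null
subsheaf. This is a constructible condition. A sum of null subsheaves is null,
so there is a largest one. It is the only null subsheaf $A$ for which
$(E/A,\phi)$ is framed. Hence
\[
\sigma(\delta_{\uU})=\delta_{\uU}*\nu,
\]
where $\nu$ is the class of the stack of framed sheaves. If $g$ is an
automorphism of a framed sheaf, then the image of $g-1$ is null, so $g=1$. Thus
this stack is stratified by algebraic spaces, and so by varieties. Therefore
$\nu$ and $\log\nu$ are regular.

Write $\epsilon=\epsilon_{\uU}$ and $\eta=\sigma(\epsilon)-\epsilon$. Since
$\eta_w=(\LL^{h(w)}-1)\epsilon_w$, we have $\epsilon_w\in\lie_0$ if and only if
$\eta_w$ is regular. We prove this by induction on $h(w)$. By the
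Baker--Campbell--Hausdorff formula,
\[
\log\nu=\log\bigl(\exp(-\epsilon)*\exp(\epsilon+\eta)\bigr)=\eta+\rho,
\]
where $\rho$ is a sum of iterated commutators of $\epsilon$ and $\eta$, each
containing $\eta$. The component $\rho_w$ involves only components of
$\epsilon$ and $\eta$ with smaller $h$. As the regular elements form an ideal
in $\lie_0$, it is regular by induction. Hence so is $\eta_w$.
\end{proof}

\begin{defi}
For an admissible $\uU$, we define $j_{\uU}(v)\in\mathbb{Q}$ by
\[
\Psi(\epsilon_{\uU})=\sum_{v=(r,\beta,n)}j_{\uU}(v)\,x^ry^{\beta}z^n.
\]
When $\uU=\uU_{\theta}$ we write $\delta_{\theta}$, $\epsilon_{\theta}$ and
$j_{\theta}$.
\end{defi}

\subsection{Comparison of $j_{\theta}(v)$ and $J$}
\begin{prop}\label{prop:j=J}
Let $\theta$ be a weight, and let $v=(r,\beta,n)$ satisfy $r\ge0$ and
$0<d\le D$. Then the limit \eqref{def:J} exists, and
\[
j_{\theta}(v)=\begin{cases}
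J(r,\beta,r+n)&\text{if }\theta(v)\ge0,\\
0&\text{if }\theta(v)<0.
\end{cases}
\]
\end{prop}
\begin{proof}
Every class occurring in $\delta_{\theta}$ has $\theta\ge0$. The same is then
true of $\epsilon_{\theta}$, which settles the second case.

We next show that $j_{\theta}(v)$ is the same for all weights with
$\theta(v)\ge0$. Any two weights are bounded above on $\tT$ by the weight
$n+ad$ with $a\gg0$. So it is enough to compare weights $\theta'\le\theta$
with $\theta'(v)\ge0$. In this case $\uU_{\theta'}\subset\uU_{\theta}$. Let
$\wW$ consist of the $E\in\uU_{\theta}$ with $\Hom(\uU_{\theta'},E)=0$. It is
constructible, being obtained from $\uU_{\theta}$ by removing the extensions of
sheaves in $\uU_{\theta}$ by non-zero sheaves in $\uU_{\theta'}$. Taking the
largest $\uU_{\theta'}$-subsheaf gives
$\delta_{\theta}=\delta_{\theta'}*\delta_{\wW}$. By \eqref{Psi}, $\Psi$ kills
the commutators in $\lie_0$. So the Baker--Campbell--Hausdorff formula yields
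\[
\Psi(\log\delta_{\wW})=\Psi(\epsilon_{\theta})-\Psi(\epsilon_{\theta'}).
\]
By Lemma~\ref{lem:key}~(i), every class occurring in $\log\delta_{\wW}$ has
$\theta'<0$. Hence $j_{\theta}(v)=j_{\theta'}(v)$.

We may therefore take $\theta$ as in Lemma~\ref{lem:Gieseker}. Let
$G_1,\dots,G_l$ be non-zero sheaves whose classes add up to $v$. They all lie
in $\uU_{\theta}$ if and only if $\bigoplus G_i$ does. This holds if and only
if $\bigoplus G_i$ is Gieseker semistable, that is, if and only if the $G_i$
are semistable with a common reduced Hilbert polynomial. So the component of
$(\delta_{\theta}-1)^{*l}$ in class $v$ is the class of $\mathrm{Fl}_l(v)$, and
$j_{\theta}(v)$ is the limit \eqref{def:J}.
\end{proof}

\section{Wall-crossing formula}\label{sec:wcf}

\subsection{Wall-crossing formula of generating series}
Let $\Hilb_n(X,\beta)$ be the Hilbert scheme of compact subschemes $Z\subset X$
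with $\cl(\oO_Z)=(0,\beta,n)$, and put
\[
\DT^{\chi}(X)=\sum_{\beta,n}\chi(\Hilb_n(X,\beta))\,y^{\beta}z^n.
\]
By \eqref{OZ}, the twisted ideals define an element $\delta_{\Hilb}\in H_1$.
The sheaf $I_Z(k)$ is simple and determines $(Z,k)$. Hence
$\delta_{\Hilb}\in\lie_1$, and
\begin{equation}\label{PsiHilb}
\Psi(\delta_{\Hilb})=\DT^{\chi}(X)\cdot\sum_{k\in\mathbb{Z}}x^k.
\end{equation}

\begin{thm}\label{thm:wcf}
Let $\uU$ be admissible. Then the set $\pP(\uU)$ of $\uU$-pairs defines an
element $\delta_{\pP(\uU)}\in\lie_1$, and
\begin{equation}\label{Hallid}
\delta_{\Hilb}*\delta_{\uU}=\delta_{\uU}*\delta_{\pP(\uU)}.
\end{equation}
If $\PT_{\uU}$ denotes the coefficient of $x^0$ in $\Psi(\delta_{\pP(\uU)})$,
then
\begin{equation}\label{wcf}
\DT^{\chi}(X)=
\exp\Bigl(\sum_{r,\beta,n}(n+2r)\,j_{\uU}(r,\beta,n)\,y^{\beta}z^n\Bigr)
\cdot\PT_{\uU}.
\end{equation}
\end{thm}
\begin{proof}
Let $\yY$ be the set of pairs $I$ with $\hH^1(I)\in\uU$. We show that both sides
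of \eqref{Hallid} are equal to $\delta_{\yY}$. For the left hand side this
follows from the canonical exact sequence
\[
0\to\hH^0(I)\to I\to\hH^1(I)[-1]\to0
\]
in $\aA$. In particular $\yY$ is bounded and constructible in each class.

For the right hand side, consider an exact sequence in $\aA$,
\begin{equation}\label{AII}
0\to A[-1]\to I\to I'\to0,\qquad A\in\uU,\quad I'\in\yY.
\end{equation}
Its cohomology sequence is
\[
0\to\hH^0(I)\to\hH^0(I')\to A\to\hH^1(I)\to\hH^1(I')\to0,
\]
which shows that $I\in\yY$. Conversely, let $I\in\yY$. Write
$I=(\oO(m)\to E)$ as in Lemma~\ref{lem:pair}, and let $A$ be the largest
$\uU$-subsheaf of $E$. We obtain a sequence \eqref{AII} with
$I'=(\oO(m)\to E/A)$. Here $\hH^1(I')$ is a quotient of $\hH^1(I)$, so $I'$ is
a $\uU$-pair by \eqref{HomAI}. Since $\Hom(\uU[-1],\pP(\uU))=0$, no other
subobject of $I$ in $\uU[-1]$ has a $\uU$-pair as its quotient. We also see
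that $\pP(\uU)$ is obtained from $\yY$ by removing the middle terms of the
sequences \eqref{AII} with $A\ne0$, so it is constructible. This proves
\eqref{Hallid}.

We can rewrite \eqref{Hallid} as
$\delta_{\pP(\uU)}=\exp(-\ad\epsilon_{\uU})(\delta_{\Hilb})$. By
Proposition~\ref{prop:nopole} and \eqref{Psi}, this element lies in $\lie_1$ and
\[
\Psi(\delta_{\pP(\uU)})
=\exp(-\partial\Psi(\epsilon_{\uU}))\cdot\Psi(\delta_{\Hilb}).
\]
The coefficient of each $y^{\beta}z^n$ in the exponential is a polynomial in
$x$. In view of \eqref{PsiHilb}, taking the coefficient of $x^0$ amounts to
putting $x=1$ in the exponential. This gives \eqref{wcf}.
\end{proof}

\subsection{Generating series of stable pairs}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ends} we have
\[
\PT_{\Coh_0}=\PT^{\chi}(X),\qquad\PT_{\uU_{\theta_0}}=1.
\]
We compare \eqref{wcf} for $\Coh_0$ with \eqref{wcf} for $\uU_{\theta_0}$,
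$\vV_{\ge0}$ and $\vV_{>0}$. These four categories have the same objects of
degree zero, so the terms with $d=0$ in the exponents cancel. The other terms
are given by Proposition~\ref{prop:j=J}. Write
\[
\log\PT^{\chi}(X)=\sum_{\beta>0,\ n\in\mathbb{Z}}c(\beta,n)\,y^{\beta}z^n.
\]
The comparison with $\uU_{\theta_0}$ gives
\begin{equation}\label{cplus}
c(\beta,n)=\sum_{r\ge0}(n+2r)J(r,\beta,r+n),\qquad n\ge0,
\end{equation}
and the sum is finite by Lemma~\ref{lem:adm}.

The exponents for $\vV_{\ge0}$ and $\vV_{>0}$ are equal, because the factor
$n+2r$ vanishes when $r=n=0$. Hence $\PT_{\vV_{\ge0}}$ and $\PT_{\vV_{>0}}$ are
one and the same series $L$, and
\[
\log L=\log\PT^{\chi}(X)-\sum_{\beta>0,\ n>0}nJ(0,\beta,n)\,y^{\beta}z^n.
\]
The functor $\mathbb{D}$ commutes with base change of perfect complexes, so it
is an automorphism of Lieblich's stack. By Lemma~\ref{lem:dual}, $L$ is
therefore invariant under $z\mapsto z^{-1}$. In particular the coefficient of
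each $y^{\beta}$ in $L$ is a Laurent polynomial, and $\log L$ is invariant as
well. Together with \eqref{cplus}, this gives
\begin{equation}\label{cminus}
c(\beta,-n)=c(\beta,n)-nJ(0,\beta,n)=\sum_{r>0}(n+2r)J(r,\beta,r+n)
\end{equation}
for $n>0$. Exponentiating \eqref{cplus} and \eqref{cminus} proves the theorem.
\end{proof}

\begin{rmk}
The argument proves \eqref{cplus} whenever $n+D\,\beta\cdot\omega\ge0$. As $D$
is arbitrary, \eqref{cplus} holds for every $n\in\mathbb{Z}$. Duality is needed
only to rewrite the coefficients of negative powers of $z$ in the form
\eqref{cminus}.
\end{rmk}

\section{Results on the categories $\uU_{\theta}$}\label{sec:resU}

\subsection{Proof of Lemma~\ref{lem:adm}}
We may assume $N\ge0$. Let $E\in\uU_{\theta}$ satisfy $d(E)\le D$ and
$n(E)\le N$, and put $c=|a|D$. For every $\tT$-subsheaf $A\subset E$ we have
$\theta(E/A)\ge0$, and hence
\begin{equation}\label{nbound}
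n(E/A)\ge-c,\qquad n(A)\le N+c.
\end{equation}
Let $E'$ be the largest subsheaf of $E$ of dimension $\le1$, and put
$E''=E/E'$. For boundedness it suffices to bound $E'$ and $E''$.

The sheaf $E''$ has at most $D$ stable factors. Their classes
$(r_i,\beta_i,n_i)$ satisfy $r_i\ge1$, $0<d_i\le D$ and, by \eqref{Mukai},
$n_i\le D^2+1-r_i$. Also $\sum n_i\ge-c$ by \eqref{nbound}. So the $n_i$ and
$r_i$ are bounded. Then $\beta_i^2$ is bounded below by \eqref{Mukai}, and the
Hodge index theorem leaves finitely many choices for $\beta_i$. Thus $E''$ lies
in a bounded family.

By \eqref{nbound}, every subsheaf of $E'$ has $n\le N+c$. So the zero
dimensional part of $E'$ has length at most $N+c$. The remaining
Harder--Narasimhan factors of $E'$ with respect to $n/d$, at most $D$ in
number, have $n/d\le N+c$. On the other hand,
$n(E')=n(E)-n(E'')\ge-c-D^2$ by \eqref{nbound} and \eqref{Bog}. So $n$ is
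bounded on each factor. As there are finitely many effective classes of degree
at most $D$, the sheaf $E'$ lies in a bounded family.

For constructibility, let $E$ vary in a finite type family of sheaves in $\tT$
with $d(E)\le D$ and $\theta(E)\ge0$. By Lemma~\ref{lem:key}~(ii), we have
$E\notin\uU_{\theta}$ exactly when some $\tT$-subsheaf $A$ has
$\theta(A)>\theta(E)$. For such an $A$, the numbers $r(A)$ and $d(A)$ are
bounded, so $n(A)$ is bounded below. It is also bounded above, since
\eqref{H2} gives
\[
n(A)\le\chi(A)\le h^0(A)\le h^0(E).
\]
These subsheaves therefore form a constructible subset of finitely many
relative Quot schemes, and its image in the base is constructible. \qed

\subsection{Proof of Lemma~\ref{lem:Gieseker}}
Write $v=(r,\beta,n)$ and $d=\beta\cdot\omega$. If $r=0$, take $a=-n/d$ and
$\lambda=\infty$. Then a sheaf of class $v$ lies in $\uU_{\theta}$ if and only
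if all its quotients $G$ have $n(G)\ge(n/d)\,d(G)$, which is semistability.

Suppose that $r>0$. Take $a=(\lambda r-n)/d$, where $\lambda$ is finite and so
large that $a\ge D$ and $\lambda>d(d^2+|n|)$. Then $\theta(v)=0$, and
\[
\theta(G)=n(G)-\frac{n}{d}\,d(G)+\frac{\lambda}{d}\bigl(r\,d(G)-d\,r(G)\bigr).
\]
Let $G\in\tT$ be pure two dimensional with $0<d(G)\le d$. Using \eqref{Bog},
we find
\begin{align}
\mu(G)<d/r\quad&\Longrightarrow\quad\theta(G)\le d^2+|n|-\lambda/d<0,
\label{small}\\
\mu(G)=d/r\quad&\Longrightarrow\quad\theta(G)=n(G)-\frac{n}{r}\,r(G).
\label{equal}
\end{align}
Now let $E$ have class $v$. Both conditions in the lemma imply $E\in\tT$, so we
assume this. By Lemma~\ref{lem:key}~(ii), $E\in\uU_{\theta}$ if and only if
$\theta(A)\le0$ for all $\tT$-subsheaves $A$. If $E$ is Gieseker semistable,
this follows from \eqref{small} and \eqref{equal}.

Conversely, let $E\in\uU_{\theta}$, and let $G=E/A$ be its last
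Harder--Narasimhan factor with respect to $\mu$. Then $A\in\tT$ and
$\theta(G)\ge0$, so $\mu(G)\ge d/r=\mu(E)$ by \eqref{small}. This is possible
only if $A$ is zero dimensional, and then $\theta(A)\le0$ gives $A=0$. Thus $E$
is pure and $\mu$-semistable. Its subsheaves of slope $d/r$ are
$\mu$-semistable, so they lie in $\tT$ and have $\theta\le0$. By \eqref{equal}
this is Gieseker's inequality. \qed

\section{Results on pairs}\label{sec:resP}

\subsection{Proof of Lemma~\ref{lem:pair}}
A complex $I=(\oO(m)\to E)$ with $E\in\tT$ is a pair, since its kernel is a
twisted ideal and its cokernel lies in $\tT$. For $A\in\tT$ we have
$\Hom(A,\oO(m))=0$, and $\Ext^1(A,\oO(m))\cong H^2(A)^{\vee}=0$ by \eqref{H2}.
The triangle $E[-1]\to I\to\oO(m)$ then gives \eqref{HomAI}.

Conversely, let $I$ be a pair, with $\hH^0(I)=I_Z(k)$ and $\hH^1(I)=Q$. The
obstruction to extending the inclusion $I_Z(k)\to\oO(k)$ to $I$ lies in
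$\Ext^2(Q,\oO(k))$. It vanishes after composing with a non-zero map
$\oO(k)\to\oO(k+l)$ given by a section of $\oO(l)$ which annihilates $Q$. So
for some $m$ there is a morphism
\[
g\colon I\to\oO(m),\qquad\hH^0(g)\ne0.
\]
Necessarily $m\ge k$, and we choose $m$ as small as possible. As $\hH^0(g)$ is
injective, the cone $E$ of $g$ is a sheaf, and there is an exact sequence
\[
0\to I_Z(k)\to\oO(m)\to E\to Q\to0.
\]
Thus $E$ is supported on finitely many fibers and $I\cong(\oO(m)\to E)$. It
remains to show that $E\in\tT$.

Suppose not. Then $E$ has a quotient $F$ which is a $\mu$-stable torsion free
sheaf of slope $\le0$ on some fiber $S_p$. This is clear if $E\in\Coh_c(X)$.
Otherwise the support of $E$ meets $S_{\infty}$. Near this fiber $E$ is the
cokernel of $\oO(k)\to\oO(m)$, so we can take $F=\oO_{S_{\infty}}$.

In both cases $\Hom(Q,F)=0$, so the composition $\oO(m)\to E\to F$ is non-zero.
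A $\mu$-stable torsion free sheaf on $S$ of slope $\le0$ with a non-zero section
is isomorphic to $\oO_S$. So the composition is a surjection onto $\oO_{S_p}$,
and its kernel is $\oO(m-1)$. Since $I\to\oO(m)\to F$ is zero, $g$ factors
through $\oO(m-1)$. This contradicts the choice of $m$. \qed

\subsection{Proof of Lemma~\ref{lem:dual}}
Let $\cC$ be the set of complexes on $\Xb$ which are isomorphic to $\oO_{\Xb}$
outside a compact subscheme of $X$ of dimension $\le1$, and which are locally
isomorphic to a complex of vector bundles
\[
V^{-1}\to V^0\to V^1.
\]
Clearly $\mathbb{D}$ preserves $\cC$. We claim that $\cC$ is the set of pairs
$I$ with
\begin{equation}\label{condC}
r(I)=0,\qquad\dim\hH^1(I)\le1,\qquad\Hom(\Coh_0[-1],I)=0.
\end{equation}
We use the isomorphism
\begin{equation}\label{Koszul}
\Ext^j(\oO_x,I)\cong H^{j-3}(I\otimes^{\mathbf{L}}\oO_x),\qquad x\in\Xb.
\end{equation}
If $I$ is a pair satisfying \eqref{condC}, then $\hH^0(I)=I_Z$, so $I$ is
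trivial outside a compact subscheme of $X$ of dimension $\le1$. The groups
\eqref{Koszul} vanish for $j\le0$ because $I$ and $\oO_x[-1]$ lie in $\aA$.
They vanish for $j=1$ by \eqref{condC}, and for $j>4$ because $\hH^i(I)=0$ for
$i>1$. So the derived fibers of $I$ lie in degrees $-1,0,1$, and $I\in\cC$.

Conversely, let $I\in\cC$. The map $V^{-1}\to V^0$ is generically injective,
hence injective. Its cokernel has homological dimension $\le1$, so it has no
non-zero subsheaf supported in codimension $\ge2$. It follows that
$\hH^{-1}(I)=0$ and that $\hH^0(I)$ is torsion free. Thus $\hH^0(I)=I_Z$ for a
compact subscheme $Z\subset X$ of dimension $\le1$, and $I$ is a pair. The first
two conditions in \eqref{condC} are now clear, and the third follows from
\eqref{Koszul}. This proves the claim.

In what follows $F$ runs over the semistable pure one dimensional sheaves in
$\Coh_c(X)$. For a pair $I$ we have $\Hom(I,F[-1])=\Hom(\hH^1(I),F)$. By the
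claim and the existence of Harder--Narasimhan filtrations, the
$\vV_{\ge0}$-pairs with $r=0$ are the $I\in\cC$ such that
\[
\Hom(F[-1],I)=0\ \text{ if }n(F)\ge0,\qquad
\Hom(I,F[-1])=0\ \text{ if }n(F)<0.
\]
Likewise the $\vV_{>0}$-pairs with $r=0$ are the $I\in\cC$ such that
\[
\Hom(I,F[-1])=0\ \text{ if }n(F)\le0,\qquad
\Hom(F[-1],I)=0\ \text{ if }n(F)>0.
\]
We have $\mathbb{D}(F[-1])=F^{\dag}[-1]$, where
$F^{\dag}=\mathcal{E}xt^2(F,\oO_{\Xb})$. The functor $F\mapsto F^{\dag}$ is an
exact duality on pure one dimensional sheaves which preserves $\beta$ and
changes the sign of $n$. In particular it preserves semistability. So
$\mathbb{D}$ exchanges the two sets of conditions. Finally $\mathbb{D}$
multiplies $\ch_i$ by $(-1)^i$, so it sends the class $(0,\beta,n)$ to
$(0,\beta,-n)$. \qed

\end{document}
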